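\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal edge covers by graphs of small local chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The edges of a graph of local chromatic number $r$ are known to be coverable by
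$(r-1)^2$ graphs of local chromatic number at most three, while the available
lower bounds grow only logarithmically in $r$. We close this gap. For every
$r\ge4$, the number of graphs needed in the worst case is exactly
$\floor{(r-1)^2/4}+1$. If the chromatic number is also required to be at most
$N$, then the exact answer is the smaller of this quantity and the classical
bound $\ceil{\log_3N}$, so nothing can be gained by using the two hypotheses
together. For covers by graphs of local chromatic number at most $k$, we
determine the worst case asymptotically. The lower bounds rest on a description
of order-invariant local colorings and on a random selection argument that
loses nothing in the base of the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A basic way to measure the complexity of a graph is to count how many simpler
graphs are needed to cover its edges. When simplicity means having a small
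chromatic number, the count is known exactly. By a theorem of Harary, Hsu and
Miller \cite{HHM}, the least number of $k$-colorable graphs covering the edges
of a graph $G$ is $\ceil{\log_k\chi(G)}$. An optimal cover is obtained by
writing the colors in base $k$ and sorting the edges according to a digit in
which the colors of their ends differ.

In many problems, it is the number of colors visible from a single vertex that
matters, and not the size of the whole palette. The corresponding parameter was
introduced by Erd\H os, F\"uredi, Hajnal, Komj\'ath, R\"odl and Seress
\cite{EFHKRS}. It arises in distributed coloring \cite{SV}, it is related to
Sperner capacity \cite{KPS}, and it admits topological lower bounds \cite{ST}.
All graphs below are simple, and they are finite unless stated otherwise. We
write $[m]=\{1,\dots,m\}$.

\begin{definition}
The \emph{local chromatic number} $\psi(G)$ of a graph $G$ is the least $r$ for
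which $G$ has a proper coloring, with any number of colors, such that at most
$r$ colors occur in each closed neighborhood. For $k\ge3$, the \emph{cover
number} $c_k(G)$ is the least number of subgraphs of local chromatic number at
most $k$ that together contain all edges of $G$.
\end{definition}

The value $k=2$ is omitted because the graphs with $\psi\le2$ are just the
bipartite ones. Since $\psi\le\chi$, we always have
\begin{equation}\label{E:hhm}
  c_k(G)\le\ceil{\log_k\chi(G)}.
\end{equation}
However, neither $\chi(G)$ nor $\psi(G)$ forces $c_k(G)$ to be large.

\begin{example}
Let $S_m$ be the shift graph whose vertices are the increasing triples from
$[m]$ and in which $(a,b,c)$ is adjacent to $(b,c,d)$. Color each triple by its
middle entry. The neighbors of $(a,b,c)$ then receive only the colors $a$ and
$c$, so $\psi(S_m)\le3$ and $c_3(S_m)\le1$. On the other hand,
$\chi(S_m)\to\infty$ as $m\to\infty$, because by Ramsey's theorem \cite{Ram} a
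coloring with a fixed number of colors is constant on the triples of some
four-element set once $m$ is large.

Now take two disjoint copies of $S_m$ and join every vertex of the first to
every vertex of the second. In the resulting graph $G$, each neighborhood
contains a copy of $S_m$, whence $\psi(G)>\chi(S_m)$. Nevertheless
$c_3(G)\le2$, since the added edges form a bipartite graph.
\end{example}

Thus the proper counterpart of the theorem of Harary, Hsu and Miller is an
extremal problem. For integers $k\ge3$ and $r,N\ge2$, put
\begin{equation*}
  M_k(r)=\sup\{c_k(G):\psi(G)\le r\},
  \qquad
  M_k(r,N)=\sup\{c_k(G):\psi(G)\le r,\ \chi(G)\le N\}.
\end{equation*}
The numbers $c_k(G)$ were studied by Gujgiczer, Marits and Ozeki \cite{GMO}.
They proved that $M_k(r)$ is finite, and more precisely that
\begin{equation}\label{E:gmo}
  M_k(r)\le
  \ceil*{\frac{r-1}{\floor{(k-1)/2}}}\cdot\ceil*{\frac{r-1}{\ceil{(k-1)/2}}},
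  \quad\text{in particular}\quad M_3(r)\le(r-1)^2.
\end{equation}
The lower bound in \cite{GMO} is expressed through the clique number. By
\eqref{E:hhm} applied to complete graphs, no bound of that kind can exceed
$\ceil{\log_kr}$. So even the order of magnitude was left undetermined.

\begin{question}\label{Q:1}
Does $M_k(r)$ grow logarithmically in $r$, as its analogue for the chromatic
number does, or is the quadratic growth in \eqref{E:gmo} necessary?
\end{question}

The estimates \eqref{E:hhm} and \eqref{E:gmo} come from two different
colorings of the same graph. One may therefore hope for a better cover that
makes use of both.

\begin{question}\label{Q:2}
Can $M_k(r,N)$ be substantially smaller than both $\ceil{\log_kN}$ and
$M_k(r)$?
\end{question}

We answer both questions in Theorem~\ref{T:general}. The growth is quadratic,
and the truth is asymptotically one quarter of \eqref{E:gmo}, namely
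\begin{equation}\label{E:asymptotic}
  M_k(r)=(1+o(1))\,\frac{r^2}{4\floor{(k-1)^2/4}}
  \quad\text{as $r/k\to\infty$}.
\end{equation}
The answer to Question~\ref{Q:2} is negative. In fact, the bound
$\ceil{\log_kN}$ is attained exactly until it reaches a threshold that is
asymptotically equal to $M_k(r)$.

The first nontrivial case, $k=3$, calls for more than an asymptotic formula.

\begin{question}\label{Q:3}
What are the exact values of $M_3(r)$ and $M_3(r,N)$?
\end{question}

In Theorem~\ref{T:exact} we show that, for all $r\ge4$ and $N\ge2$,
\begin{equation}\label{E:exact}
  M_3(r,N)=\min\left\{\ceil{\log_3N},\ \floor*{\frac{(r-1)^2}{4}}+1\right\}.
\end{equation}

The upper bounds are obtained in Section~\ref{S:boxes}. As in \cite{GMO}, we
sort the edges according to the position that the color of each end occupies
among the colors seen by the other end. The gain comes from sorting the
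vertices first, which allows disjoint parts of the graph to share the covering
subgraphs.

The lower bounds are harder, because each covering subgraph may carry its own
coloring, with an unrestricted palette and with no relation to the given
colorings of $G$. In Section~\ref{S:invariant} we reduce the problem to
order-invariant colorings and describe them. In Section~\ref{S:twins} we select
two color classes of the $N$-coloring between which every covering subgraph is
inefficient. The last unit in \eqref{E:exact} is recovered by a counting
argument in Section~\ref{S:three}.

\section{Covers built from boxes}\label{S:boxes}

This section contains the upper bounds. We first pass to a family of graphs on
which the worst case is attained.

\topic{Model graphs}
Fix $r,N\ge2$ and let $\Omega$ be a linearly ordered set. The vertices of the
graph $W(\Omega)$ are the triples $v=(x,p,u)$, where $x=(x_0,\dots,x_{r-1})$ is
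a strictly increasing tuple from $\Omega$, $p\in\{0,\dots,r-1\}$ and $u\in[N]$.
We call $x_0,\dots,x_{r-1}$ the \emph{entries} of $v$, and we call $x_p$ its
\emph{label}, $p$ its \emph{rank}, $u$ its \emph{shade} and $(p,u)$ its
\emph{sort}. Two vertices are adjacent if their labels differ, their shades
differ, and the label of each is an entry of the other. This is the categorical
product of $K_N$ with the universal graph for local colorings from
\cite{EFHKRS}.

Coloring by labels shows that $\psi(W([m]))\le r$, and coloring by shades shows
that $\chi(W([m]))\le N$. Conversely, let $G$ have a proper coloring $\varphi$
with values in $[m]$, $m\ge r$, that witnesses $\psi(G)\le r$, and a proper
coloring $\theta$ with values in $[N]$. Send a vertex $z$ to $(x,p,\theta(z))$,
where $x$ lists an $r$-element set containing all values of $\varphi$ on the
closed neighborhood of $z$, and $x_p=\varphi(z)$. This is a homomorphism from
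$G$ to $W([m])$. Covers and their colorings pull back along homomorphisms, so
\begin{equation}\label{E:model}
  M_k(r,N)=\max_{m\ge r}c_k\bigl(W([m])\bigr),
  \qquad M_k(r)=\sup_{N\ge2}M_k(r,N).
\end{equation}

\topic{Types}
The end of an edge with the smaller label is its \emph{lower end}, and the
other one is its \emph{upper end}. If these are $(x,p,u)$ and $(y,p',u')$,
respectively, we say that the edge goes \emph{from} the sort $(p,u)$ \emph{to}
the sort $(p',u')$. There are unique indices $j<p'$ and $l>p$ such that
\begin{equation*}
  y_j=x_p\quad\text{and}\quad x_l=y_{p'},
\end{equation*}
and we call $(j,l)$ the \emph{type} of the edge. If both ends have rank $p$,
then the type belongs to
\begin{equation*}
  R_p=\{0,\dots,p-1\}\times\{p+1,\dots,r-1\},
  \qquad\text{where}\quad\abs{R_p}=p(r-1-p).
\end{equation*}

\topic{Boxes}
A \emph{$k$-box} is a set of the form $J\times L$ with
$\abs J+\abs L\le k-1$. Let $b_k(r)$ be the least $t$ such that each of the
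sets $R_0,\dots,R_{r-1}$ can be covered by $t$ $k$-boxes. Then
\begin{equation}\label{E:boxes}
  \frac{\floor{(r-1)^2/4}}{\floor{(k-1)^2/4}}
  \le b_k(r)\le
  \frac{(r+k-4)^2}{4\floor{(k-1)^2/4}}.
\end{equation}
The first inequality compares the size of the largest $R_p$ with that of the
largest $k$-box. For the second one, put $d=\floor{(k-1)/2}$,
$e=\ceil{(k-1)/2}$ and $q=r-1-p$, and cut the two factors of $R_p$ into pieces
of sizes at most $d$ and $e$. The number of boxes obtained is
\begin{equation*}
  \ceil*{\frac pd}\ceil*{\frac qe}
  \le\frac{(p+d-1)(q+e-1)}{de}
  \le\frac{(r+k-4)^2}{4de}.
\end{equation*}

\begin{theorem}\label{T:upper}
Let $k\ge3$ and $r\ge2$. Then $M_k(r)\le b_k(r)+\ceil{\log_kr}$.
\end{theorem}

\begin{proof}
By \eqref{E:model}, it is enough to cover $W([m])$ for arbitrary $m$ and $N$.
For each $p$, cover $R_p$ by $k$-boxes $J_{p,i}\times L_{p,i}$,
$i=1,\dots,b_k(r)$. Let $G_i$ consist of all edges whose ends have a common
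rank $p$ and whose type lies in $J_{p,i}\times L_{p,i}$. In $G_i$, every
neighbor of $(x,p,u)$ has a label $x_h$ with $h\in J_{p,i}\cup L_{p,i}$.
Coloring by labels therefore gives $\psi(G_i)\le k$.

The remaining edges join vertices of different ranks. They form an
$r$-colorable graph, and \eqref{E:hhm} applies to it.
\end{proof}

For $k=3$, almost all edges between different ranks fit into the subgraphs that
have already been used.

\begin{theorem}\label{T:upper-three}
Let $r\ge2$. Then $M_3(r)\le\floor{(r-1)^2/4}+1$.
\end{theorem}

\begin{proof}
Again we cover $W([m])$. Write $\tau(p)=p(r-1-p)$ and number the elements of
$R_p$ by $1,\dots,\tau(p)$. Put an edge with both ends of rank $p$ into $G_i$
if its type is the $i$-th element of $R_p$. Put an edge with ends of ranks
$p\ne p'$ into $G_i$, where
\begin{equation*}
  i=1+\max\{\tau(p),\tau(p')\}.
\end{equation*}
All indices used are at most $\floor{(r-1)^2/4}+1$.

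Fix $i$, and call a vertex of rank $p$ \emph{high} if $\tau(p)\ge i$ and
\emph{low} otherwise. No edge of $G_i$ joins a high vertex to a low one, so the
two parts can be colored separately. If $(x,p,u)$ is high and $(j,l)$ is the
$i$-th element of $R_p$, then each of its neighbors in $G_i$ has label $x_j$ or
$x_l$. Hence we may color the high vertices by their labels.

An edge of $G_i$ between low vertices joins two different ranks, at least one
of which solves $\tau(p)=i-1$. This equation has at most two solutions. Give
each solution a color of its own and give all other low vertices a third color.
This is a proper $3$-coloring of the low part, and so $\psi(G_i)\le3$.
\end{proof}

\section{Invariant layers}\label{S:invariant}

For the lower bounds, we work in the infinite graph $W(\Q)$. Let $\Gamma$ be
the group of increasing bijections of $\Q$. It acts on $W(\Q)$ by moving the
entries and keeping the sort. Every increasing bijection between finite subsets
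of $\Q$ extends to an element of $\Gamma$. In particular, $\Gamma$ is
transitive on the vertices of each sort.

\begin{definition}
A \emph{$k$-layer} is a pair $(G,\sim)$, where $G$ is a spanning subgraph of
$W(\Q)$ and $\sim$ is an equivalence relation on its vertices, such that
\begin{enumerate}
\item[(i)] vertices adjacent in $G$ are inequivalent;
\item[(ii)] no vertex has $k$ pairwise inequivalent neighbors in $G$;
\item[(iii)] both $G$ and $\sim$ are invariant under $\Gamma$.
\end{enumerate}
\end{definition}

The first two conditions say that the classes of $\sim$ form a coloring that
witnesses $\psi(G)\le k$. The third one can be arranged by the standard
construction of order indiscernibles from Ramsey's theorem, see \cite{EM}.

\begin{proposition}\label{P:layers}
If $M_k(r,N)\le t$, then there are $k$-layers $(G_i,\sim_i)$, $i=1,\dots,t$,
such that every edge of $W(\Q)$ belongs to some $G_i$.
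\end{proposition}

\begin{proof}
The \emph{pattern} of an ordered pair of vertices consists of their two sorts
and of all order relations and equalities among their entries. There are
finitely many patterns. A \emph{table} specifies, for each pattern and each
$i\in[t]$, whether the two vertices are adjacent in the $i$-th graph and
whether they are equivalent in the $i$-th relation. There are finitely many
tables.

For a given $m$, cover $W([m])$ by $t$ spanning subgraphs with $\psi\le k$. Fix
a witnessing coloring of each, and let the $i$-th relation be equality of
colors in the $i$-th coloring. Let $S\subset[m]$ with $r\le\abs S\le2r$. Every
pattern with exactly $\abs S$ distinct entries is realized by exactly one
ordered pair of vertices whose entries together form $S$. Color $S$ by
recording all adjacencies and equivalences for these pairs, indexed by their
patterns. The number of colors does not depend on $m$.

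We apply Ramsey's theorem successively for $\abs S=r,\dots,2r$. It follows
that, for every $n$, there are $m$ and an $n$-element set $\Omega\subset[m]$
such that the graphs and the relations on $W(\Omega)$ are given by a single
table. One table occurs for arbitrarily large $n$, and we use it to define
$G_i$ and $\sim_i$ on $W(\Q)$.

Condition (iii) holds because $\Gamma$ preserves patterns. The other
requirements are that $G_i$ be a subgraph, that $\sim_i$ be an equivalence
relation, that (i) and (ii) hold, and that all edges be covered. A failure of
any of them would be witnessed by finitely many vertices. Their entries could
be mapped increasingly into a sufficiently large $\Omega$ with the same table,
where no such failure occurs.
\end{proof}

Fix a $k$-layer $(G,\sim)$. We call a position $h\in\{0,\dots,r-1\}$
\emph{idle} for a sort $\sigma$ if there are two equivalent vertices of sort
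$\sigma$ whose tuples differ exactly in position $h$. By (iii), any two
vertices of sort $\sigma$ that differ exactly in position $h$ are then
equivalent. The \emph{kernel} $K(v)$ of a vertex $v$ is the set of its entries
in the positions that are not idle for its sort. Clearly $K(gv)=gK(v)$ for
$g\in\Gamma$.

For a single sort, the first two assertions below are the order-invariant form
of the canonization theorem of Erd\H os and Rado \cite{ER}. The third one is
where locality enters.

\begin{proposition}\label{P:kernel}
Let $(G,\sim)$ be a $k$-layer and let $v,w$ be vertices.
\begin{enumerate}
\item[(a)] If $v\sim w$, then $K(v)=K(w)$.
\item[(b)] If $v$ and $w$ have the same sort and $K(v)=K(w)$, then $v\sim w$.
\item[(c)] If $vw$ is an edge of $G$, then every element of $K(w)$ is an entry
of $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that $z\in K(v)\setminus K(w)$. If $z$ is an entry of $w$, then it
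occupies an idle position, and moving it slightly replaces $w$ by an equivalent
vertex. We may thus assume that $z$ is not an entry of $w$. Choose
$g\in\Gamma$ that moves $z$ and fixes all other entries of $v$ and $w$. Then
$gv\sim gw=w\sim v$, so the position of $z$ in $v$ is idle, a contradiction.
Hence $K(v)\subset K(w)$, and equality follows by symmetry.

(b) The tuples $x$ of $v$ and $y$ of $w$ agree in all positions that are not
idle. Put $z_h=\max\{x_h,y_h\}$, and replace $x_h$ by $z_h$ successively for
$h=r-1,\dots,0$. All the tuples that arise are strictly increasing, and only
idle positions are changed. So $v$ is equivalent to the vertex of the same sort
with tuple $z$. The same is true of $w$.

(c) Suppose that $z\in K(w)$ is not an entry of $v$. Choose
$g_1,\dots,g_k\in\Gamma$ that fix all entries of $v$ and $w$ other than $z$ and
send $z$ to $k$ different points. Then $g_1w,\dots,g_kw$ are neighbors of $v$
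in $G$ with pairwise different kernels. By (a), they are pairwise inequivalent,
which contradicts (ii).
\end{proof}

\section{Twin sorts and the quadratic lower bound}\label{S:twins}

We now turn to Questions~\ref{Q:1} and~\ref{Q:2}. Call an edge of $W(\Q)$
\emph{thin} if the two labels are the only common entries of its ends. By
Proposition~\ref{P:kernel}(c), if a thin edge $vw$ with labels $\alpha$ and
$\beta$ belongs to a layer, then the kernels in that layer satisfy
\begin{equation}\label{E:thin}
  K(v)\subset\{\alpha,\beta\}
  \quad\text{and}\quad
  K(w)\subset\{\alpha,\beta\}.
\end{equation}
Whenever $u\ne u'$, $0\le j<p'$ and $p<l\le r-1$, there is a thin edge of type
$(j,l)$ from $(p,u)$ to $(p',u')$. Indeed, put two rationals $\alpha<\beta$ in
positions $p,l$ of the first tuple and in positions $j,p'$ of the second one,
and fill the remaining positions with pairwise distinct rationals from the
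appropriate intervals.

A single layer may contain all edges between two given sorts, because these
edges form a bipartite graph. The next theorem shows that, as soon as
$N>k^t$, there are two sorts between which each of $t$ given layers is confined
to one box. Its proof combines the random ordering by which K\"orner, Pilotto
and Simonyi \cite{KPS} bounded the fractional chromatic number by $\psi$ with a
second random choice, which fixes the shape of the box.

\begin{theorem}\label{T:twins}
Let $k\ge3$, let $N>k^t$, and let $t$ $k$-layers be given. Then, for every rank
$p$, there are two different sorts $\sigma$ and $\sigma'$ of rank $p$ such that
the following holds in each of the layers.
\begin{enumerate}
\item[(a)] If a thin edge of the layer joins $\sigma$ and $\sigma'$ and has
labels $\alpha$ and $\beta$, then the kernels of its ends are $\{\alpha\}$ and
$\{\beta\}$, in some order.
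\item[(b)] The types of the thin edges of the layer from $\sigma$ to $\sigma'$
lie in one $k$-box. The same holds with $\sigma$ and $\sigma'$ interchanged.
\end{enumerate}
\end{theorem}

We refer to such $\sigma$ and $\sigma'$ as \emph{twins}.

\begin{proof}
Consider first a single layer $(G,\sim)$. Say that two sorts are \emph{related}
if some vertex of the first is equivalent to some vertex of the second. By
invariance, every vertex of either sort is then equivalent to a vertex of the
other. Being related is therefore an equivalence relation on the finite set of
sorts, and we call its classes \emph{families}. A vertex belongs to the family
of its sort. By Proposition~\ref{P:kernel}(a) and (b), two vertices in the same
family have kernels of the same size, and they are equivalent if and only if
their kernels coincide.

Let $v=(x,p,u)$ be a vertex of sort $\sigma$. Denote by $s(\sigma)$ the number
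of families, other than that of $v$, that contain a neighbor of $v$ in $G$. Let
$H$ be the set of positions $h$ such that $v$ has a neighbor in $G$ that
belongs to the family of $v$ and has kernel $\{x_h\}$, and put
\begin{equation*}
  J(\sigma)=\{h\in H:h<p\},
  \qquad
  L(\sigma)=\{h\in H:h>p\}.
\end{equation*}
By invariance, these data depend only on $\sigma$. Choose one neighbor of $v$
for each of the $s(\sigma)$ families and one for each position in
$J(\sigma)\cup L(\sigma)$. The chosen neighbors are pairwise inequivalent, so
\begin{equation}\label{E:budget}
  s(\sigma)+\abs{J(\sigma)}+\abs{L(\sigma)}\le k-1.
\end{equation}

Now choose a uniformly random linear order of the families and, independently,
a uniformly random $a\in\{0,\dots,k-1\}$. Declare $\sigma$ \emph{selected} if
its family precedes each of the $s(\sigma)$ families counted above and
\begin{equation}\label{E:shape}
  \abs{J(\sigma)}\le a\le k-1-\abs{L(\sigma)}.
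\end{equation}
By \eqref{E:budget}, the probability that $\sigma$ is selected equals
\begin{equation}\label{E:probability}
  \frac{1}{s(\sigma)+1}\cdot
  \frac{k-\abs{J(\sigma)}-\abs{L(\sigma)}}{k}
  \ge\frac1k.
\end{equation}

We claim that any two selected sorts $\sigma,\sigma'$ of rank $p$ satisfy (a)
and (b) in this layer. Suppose that $vw$ is a thin edge of $G$ with lower end
$v$ of sort $\sigma$, upper end $w$ of sort $\sigma'$, labels $\alpha<\beta$
and type $(j,l)$. The two sorts are related, for otherwise each of their
families would precede the other. Since $v\not\sim w$, the sets $K(v)$ and
$K(w)$ are different and have the same size. Together with \eqref{E:thin}, this
gives (a).

In particular, exactly one position is not idle for $\sigma$. If this position
is $p$, then every edge as above has $K(v)=\{\alpha\}$ and $K(w)=\{\beta\}$.
Its type then lies in $J(\sigma')\times L(\sigma)$, which is a $k$-box because
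\eqref{E:shape} gives
\begin{equation*}
  \abs{J(\sigma')}+\abs{L(\sigma)}\le a+(k-1-a)=k-1.
\end{equation*}
Otherwise, every edge as above has $K(v)=\{\beta\}$ and $K(w)=\{\alpha\}$. Then
$l$ is the only position that is not idle for $\sigma$, and $j$ is the only
position that is not idle for $\sigma'$. So just one type occurs, and a single
type forms a $k$-box since $k\ge3$. The roles of $\sigma$ and $\sigma'$ are
symmetric, and the claim follows.

Finally, make the random choices independently for the $t$ layers. There are
$N$ sorts of rank $p$. By \eqref{E:probability}, the expected number of those
selected in all the layers is at least $Nk^{-t}>1$. Hence, for some outcome,
there are at least two of them.
\end{proof}

Combining Theorem~\ref{T:twins} with the results of the previous sections, we
obtain the answers to Questions~\ref{Q:1} and~\ref{Q:2}.

\begin{theorem}\label{T:general}
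Let $k\ge3$ and $r,N\ge2$. Then
\begin{equation}\label{E:general}
  \min\bigl\{\ceil{\log_kN},\,b_k(r)\bigr\}
  \le M_k(r,N)\le
  \min\bigl\{\ceil{\log_kN},\,b_k(r)+\ceil{\log_kr}\bigr\}.
\end{equation}
In particular, $M_k(r,N)=\ceil{\log_kN}$ whenever $N\le k^{b_k(r)}$, and the
asymptotic formula \eqref{E:asymptotic} holds.
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{E:hhm} and Theorem~\ref{T:upper}. For the
lower bound, put $t=M_k(r,N)$ and assume that $t<\ceil{\log_kN}$, that is,
$N>k^t$. Take the $t$ layers from Proposition~\ref{P:layers}. Given $p$, let
$\sigma,\sigma'$ be twins of rank $p$. Every element of $R_p$ is the type of a
thin edge from $\sigma$ to $\sigma'$, and this edge belongs to one of the
layers. By Theorem~\ref{T:twins}(b), the set $R_p$ is covered by $t$ $k$-boxes.
As $p$ was arbitrary, $t\ge b_k(r)$.

Letting $N\to\infty$ in \eqref{E:general}, we get
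$b_k(r)\le M_k(r)\le b_k(r)+\ceil{\log_kr}$. As $r/k\to\infty$, both bounds in
\eqref{E:boxes} are asymptotically equal to $r^2/(4\floor{(k-1)^2/4})$. This
quantity is at least $(r/k)^2$, whereas $\ceil{\log_kr}\le2+\log_3(r/k)$ for
$r\ge k$. Formula \eqref{E:asymptotic} follows.
\end{proof}

\section{Covers by graphs of local chromatic number three}\label{S:three}

A nonempty $3$-box consists of a single type, so
$b_3(r)=\floor{(r-1)^2/4}$. Theorems~\ref{T:upper-three} and~\ref{T:general}
thus determine $M_3(r,N)$ up to one unit. To settle Question~\ref{Q:3}, we show
that a cover with only $b_3(r)$ layers is used up by the edges within two
consecutive ranks, and has too little room left for the edges between them.

\begin{proposition}\label{P:one-more}
Let $r\ge4$, $t=\floor{(r-1)^2/4}$ and $N>3^t$. Then the edges of $W(\Q)$
cannot be covered by $t$ $3$-layers.
\end{proposition}

\begin{proof}
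Suppose that the layers $(G_i,\sim_i)$, $i=1,\dots,t$, form such a cover. Put
$p=\floor{(r-1)/2}$ and $q=\ceil{(r-1)/2}$, so that $t=pq$, $q\ge p$ and
$q\ge2$. By Theorem~\ref{T:twins}, there are twins $\sigma,\sigma'$ of rank $p$
and twins $\varrho,\varrho'$ of rank $p+1$. After interchanging $\sigma$ and
$\sigma'$ if necessary, we may assume that $\sigma$ and $\varrho$ have
different shades.

There are $pq=t$ types of thin edges from $\sigma$ to $\sigma'$, and each layer
contains at most one of them. Hence each layer contains exactly one, and the
same is true for the thin edges from $\sigma'$ to $\sigma$. Fix $i$. By
invariance, there are positions $j_i<p<l_i$ such that every vertex $v$ of sort
$\sigma$, with tuple $x$, is joined by thin edges of $G_i$ to two vertices of
sort $\sigma'$ with labels $x_{j_i}$ and $x_{l_i}$. By \eqref{E:thin}, its
kernel in this layer satisfies
\begin{equation*}
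  K(v)\subset\{x_{j_i},x_p\}\cap\{x_p,x_{l_i}\}=\{x_p\}.
\end{equation*}
Theorem~\ref{T:twins}(a) now shows that $K(v)=\{x_p\}$ and that the two
neighbors have kernels $\{x_{j_i}\}$ and $\{x_{l_i}\}$. They are inequivalent,
and $v$ does not have three pairwise inequivalent neighbors. Consequently,
\begin{equation}\label{E:saturated}
  \text{every neighbor of $v$ in $G_i$ has kernel $\{x_{j_i}\}$ or
  $\{x_{l_i}\}$.}
\end{equation}

Let $T_i$ be the set of types of the thin edges of $G_i$ from $\sigma$ to
$\varrho$. Every pair $(j,l)$ with $0\le j\le p<l\le r-1$ belongs to some
$T_i$, and therefore
\begin{equation}\label{E:needed}
  \sum_{i=1}^t\abs{T_i}\ge(p+1)q.
\end{equation}
Suppose that $(j,l)\in T_i$, and consider a corresponding edge whose lower end
has tuple $x$. By \eqref{E:thin}, the kernel of its upper end is contained in
$\{x_p,x_l\}$. In view of \eqref{E:saturated}, this forces $l=l_i$. So
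different elements of $T_i$ have different first coordinates.

Fix a vertex $w$ of sort $\varrho$, with tuple $y$. By invariance, for each
$(j,l)\in T_i$ it has a neighbor in $G_i$ of sort $\sigma$ with label $y_j$,
and the kernel of this neighbor is $\{y_j\}$. These neighbors are pairwise
inequivalent, whence $\abs{T_i}\le2$.

Assume in addition that $G_i$ contains a thin edge from $\varrho$ to
$\varrho'$. Then $w$ is the lower end of such an edge, and by \eqref{E:thin}
the kernel of the upper end is contained in $\{y_{p+1},\dots,y_{r-1}\}$. This
kernel differs from every $\{y_j\}$ with $j\le p$, so now $\abs{T_i}\le1$.
There are $(p+1)(q-1)$ types of thin edges from $\varrho$ to $\varrho'$, and
each layer contains at most one of them. The additional assumption therefore
holds for at least $(p+1)(q-1)$ indices $i$, and
\begin{equation}\label{E:available}
  \sum_{i=1}^t\abs{T_i}\le2pq-(p+1)(q-1).
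\end{equation}
Comparing \eqref{E:needed} with \eqref{E:available}, we arrive at $2q\le p+1$.
This is impossible, because $2q\ge q+2\ge p+2$.
\end{proof}

We can now prove the exact formula.

\begin{theorem}\label{T:exact}
Let $r\ge4$ and $N\ge2$. Then
\begin{equation*}
  M_3(r,N)=\min\left\{\ceil{\log_3N},\ \floor*{\frac{(r-1)^2}{4}}+1\right\}.
\end{equation*}
In particular, $M_3(r)=\floor{(r-1)^2/4}+1$.
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{E:hhm} and Theorem~\ref{T:upper-three}. Put
$t=\floor{(r-1)^2/4}=b_3(r)$. If $N\le3^t$, then the lower bound is contained
in Theorem~\ref{T:general}. If $N>3^t$, then Propositions~\ref{P:layers}
and~\ref{P:one-more} give $M_3(r,N)\ge t+1$.
\end{proof}

The assumption $r\ge4$ is necessary, since trivially $M_3(3)=1$.
Theorem~\ref{T:exact} can also be read as a Ramsey statement. Let $t\ge2$, and
consider the graphs in which every $t$-coloring of the edges has a color class
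of local chromatic number at least four. The least local chromatic number of
such a graph is $1+\ceil{2\sqrt t}$, the least chromatic number is $3^t+1$, and
there is a graph that attains both. For $k\ge4$, the exact position of $M_k(r)$
between $b_k(r)$ and $b_k(r)+\ceil{\log_kr}$ is not determined here.

\end{document}
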